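# Hierarchical Bayes regression matches the oracle for every design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a hierarchical prior learn how regression coefficients should be shrunk when the predictors are arbitrarily correlated? We show that it can. For every design of rank $d$ with $p$ normalized columns, and every bounded distribution of coefficients, the Dirichlet process posterior mean has prediction risk within $O(\sqrt d\log^2p)$ of the oracle that knows this distribution. Least squares has risk $d$. No estimator can improve the exponent $1/2$. Similar bounds hold for heavy-tailed scale mixtures, for unknown noise variance, and for block hyper-$g$ priors with unknown, non-orthogonal blocks. For designs of bounded operator norm, we also characterize when the coefficients themselves can be estimated with regret $o(p)$. The main tool is an inequality that bounds the regret of any Bayes rule by $\sqrt d$ times a divergence between marginal likelihoods.

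## 1. The problem and previous work

Consider the linear model
$$Y=X\beta+\sigma Z,\qquad Z\sim N(0,I_n).$$
Som, Hans and MacEachern [1] showed that under common mixtures of $g$ priors, one large coefficient switches off the shrinkage of all the others. Their block hyper-$g$ prior gives each block of coefficients its own scale. The blocks must be chosen in advance, and the theory requires them to be orthogonal. Porwal and Rodriguez [2] learn the blocks with a Dirichlet process. Their theorem on recovering the blocks assumes an orthogonal design.

The question behind these constructions is whether a hierarchical prior does as well as a statistician who knows how the coefficients are distributed. This is Robbins's empirical Bayes problem for regression, and the excess risk is called the *regret*. The best results known to me are the following.

- **Orthogonal designs.** The total regret is polylogarithmic (Jiang and Zhang [3], sharpened by Chen and Wu [4]). Hierarchical Bayes rules also attain such rates [5, 6].
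- **Mean-field designs.** Mukherjee, Sen and Sen [7] approximate the oracle posterior when $X^\top X$ is well conditioned and the naive mean-field approximation is accurate, with a dominant optimizer.
- **Random-like designs.** Fan, Guan, Shen and Wu [8] estimate the prior consistently and obtain coefficient regret $o(p)$, under design conditions met by well-conditioned random designs with $n\asymp p$. Fan, Shen, Wang and Wu [9] ask for a characterization of when regret $o(p)$ is possible.
- **Correlated noise.** Han and Zhang [10] bound regret against a coordinatewise oracle, whose risk can be substantially larger than that of the full oracle.
- **Averages over the noise level.** Verdú's formula [11] expresses the integral of the regret over signal-to-noise ratios as a relative entropy. It gives no bound at a specified ratio.

With a general design the posterior can have phase transitions, so a good estimate of the prior does not evidently give a good estimate of the oracle rule. The results below need no stability of the posterior and hold at every noise level. To my knowledge they are the first regret bounds against the full oracle for arbitrary designs.

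## 2. Results

Let $X$ have $p\ge2$ columns $x_j$ and rank $d\ge1$, and put $m=n-d$ and $\theta=X\beta$. The letters $C,c$ denote positive constants, absolute unless stated otherwise.

The true law of $\beta/\sigma$ is $\mu$, and the statistician's prior for $\beta/\sigma$ is $\nu$. Write $\hat\theta_\mu,\hat\theta_\nu$ for the posterior means when $\sigma$ is known. The regret is
$$R=\sigma^{-2}\big(E\|\hat\theta_\nu-\theta\|^2-E\|\hat\theta_\mu-\theta\|^2\big)=\sigma^{-2}E\|\hat\theta_\nu-\hat\theta_\mu\|^2 .$$
Write $R^*$ for the regret when the statistician does not know $\sigma$ and uses the prior $d\sigma^2/\sigma^2$, as in [1]. The oracle still knows $\sigma$. An intercept with a flat prior is removed by centering.

Let $P_\mu$ be the law of $Y$ under $\mu$ when $\sigma=1$, and define
$$D=\int\log\frac{dP_\mu}{dP_\nu}\,dP_\mu\ \le\ D_2=D_2(P_\mu\|P_\nu)=\log\int\frac{dP_\mu}{dP_\nu}\,dP_\mu .$$
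In particular, $P_\mu\le e^KP_\nu$ implies $D_2\le K$.

**Theorem 1 (a general regret inequality).** For all $X,\mu,\nu$:

(a) $R\le C\sqrt{d\log(ed)}\,(1+D)$.

(b) $R\le5\sqrt d\,(1+D_2)$.

(c) If $\mu$ is log-concave, then $R\le4\sqrt{dD}+2D$.

(d) Let $\mu_u$ be the image of $\mu$ under multiplication by $u$. Suppose $K\ge\max(2,\log n)$, $m\ge CK$, and $D_2(P_{\mu_u}\|P_\nu)\le K$ for all $u\in[\frac12,1]$. Then
$$R^*\le CK(\sqrt d+d/m).$$
If $\mu$ is also log-concave, then $R^*\le C(\sqrt{dK}+K+dK/m)$.

We apply this to two Dirichlet process priors. In both, $H\sim\mathrm{DP}(1,H_0)$ and $t_1,\dots,t_p$ are i.i.d. from $H$.

- The *location prior* has $\beta_j/\sigma=t_j$, with $H_0$ standard Cauchy.
- The *scale prior* has $\beta_j/\sigma\sim N(0,t_j)$ independently, with $H_0$ the hyper-$g$ law of density $\frac12(1+g)^{-3/2}$.

The truth $\mu$ has the same form, with the $t_j$ i.i.d. from a fixed unknown law $G$. Put
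$$K(B)=(B^2+\log p)^2\quad\text{(location)},\qquad K(B)=\log^3(p+B)\quad\text{(scale)}.$$

**Theorem 2 (every design).** Normalize $X$ so that $\|x_j\|\le1$ for all $j$. If $G$ is supported in $[-B,B]$, then
$$R\le C\sqrt d\,K(B).$$
Moreover, with $K=K(B)+\log n$, we have $R^*\le CK(\sqrt d+d/m)$ whenever $m\ge CK$. For arbitrary $G$,
$$R\le C\sqrt{d\log(ed)}\;E\,K(\max_j|t_j|).$$

For example, the single scale prior has regret $O(\sqrt d\log^{7/2}p)$ against each fixed horseshoe, Laplace, Student or normal spike-and-slab oracle. No relation between $n$ and $p$ is needed, and $G$ need not be identifiable.

**Theorem 3 (the exponent is optimal).** There is an absolute constant $A$ such that, for all large $n$, there are an $n\times n^A$ design with $\|x_j\|\le1$ and two laws $G_\pm$ on $[-C\sqrt{\log n},C\sqrt{\log n}]$ with the following property. With $\sigma=1$ known, every estimator of $\theta$ has regret at least $c\sqrt n/\log n$ under $G_+^{\otimes p}$ or under $G_-^{\otimes p}$.

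On this class Theorem 2 gives $C\sqrt n\log^2n$. The minimax regret for the worst design is therefore $n^{1/2+o(1)}$, in contrast with the polylogarithmic rate for orthogonal designs.

Next consider the prior of [1] with unknown blocks. Draw $k\ge1$ with probability $2^{-k}$, a uniformly distributed probability vector $w$ on $\{0,\dots,k\}$, and labels $z_1,\dots,z_p$ i.i.d. from $w$. Predictors with label $0$ are excluded. Independently for $i=1,\dots,k$, draw $g_i$ from the hyper-$g$ law and give block $i$ the prior $N(0,\sigma^2g_i(X_i^\top X_i)^+)$.

**Theorem 4 (unknown, non-orthogonal blocks).** Let $X$ be arbitrary and use this prior. Fix true values $k,g_1,\dots,g_k$, and put $K=k\log\big(knp(1+\max_ig_i)\big)$.

(a) Let $\mu$ be the block $g$ prior with fixed labels $z$. Let $M(z)$ be the number of distinct rearrangements of $z$, and put $K_z=K+\log M(z)$. Then $R\le C(\sqrt{dK_z}+K_z)$.

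(b) Let $\mu$ be the block $g$ prior with labels i.i.d. from a fixed $w$. Then $R\le C\sqrt d\,K$.

The same bounds hold for $R^*$ after adding $CdK_z/m$ in (a) and $CdK/m$ in (b), provided $m\ge CK_z$ and $m\ge CK$ respectively.

To connect with [1], take $X=I_p$ and $\sigma=1$, with one coefficient having $g=p^3$ and the others $g=1$. A single-$g$ posterior mean is a scalar multiple of $Y$. Its loss is therefore at least $\|Z\|^2-(Z\cdot Y)^2/\|Y\|^2=p-o_P(p)$, and its regret is at least $(\frac12-o(1))p$. Theorem 4(a) gives $O(\sqrt{p\log p})$ without knowledge of which coefficient is large.

We now turn to the coefficients themselves. If $X^\top X\succeq\lambda I$, the regret for estimating $\beta/\sigma$ is at most $R/\lambda$. The next theorem allows singular designs, and answers the question of [9] for bounded operator norm and bounded priors.

Fix $B\ge1$ and $\sigma=1$. Let the $\beta_j$ be i.i.d. from $G\in\mathcal G$, the set of laws on $[-B,B]$. Put $\rho(G,H)=\mathrm{TV}(G*\phi,H*\phi)$, where $\phi$ is the standard normal density. This distance metrizes weak convergence. For a sequence of designs with $p\to\infty$, say that

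- *$G$ is estimable* if some $\hat G$ satisfies $\sup_{G\in\mathcal G}E_G\,\rho(\hat G,G)\to0$;
- *sublinear regret is attainable* if some $\hat\beta$ satisfies $\sup_{G\in\mathcal G}E_G\|\hat\beta-E_G[\beta\mid Y]\|^2=o(p)$.

**Theorem 5 (coefficient loss).** Suppose $\|X\|_{\rm op}\le1$.

(a) If $G$ is estimable, sublinear regret is attainable. The same holds for estimating $(\psi(\beta_j))_{j\le p}$, for any continuous $\psi$.

(b) If $\liminf\|X\|_F^2/p>0$, sublinear regret is attainable if and only if $G$ is estimable.

(c) If $\|X\|_F^2/p\to0$, sublinear regret is attainable if and only if $\|X\mathbf1\|\to\infty$.

Every subsequence of designs has a further subsequence covered by (b) or (c).

Finally, there is a version for fixed coefficients. The benchmark is the permutation oracle proposed for regression in [12].

**Corollary 6.** Let $\sigma=1$, and let $X$ be random, independent of $Z$, with exchangeable columns and $\|X\|_{\rm op}\le1$. For every fixed $\beta\in[-B,B]^p$, the location prior satisfies
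$$E\|\hat\theta_\nu-X\beta\|^2\le\inf_{\tilde\theta}E\|\tilde\theta(X,Y)-X\beta\|^2+C_B\sqrt{\min(n,p)}\,\log^2p .$$
The infimum is over all estimators unchanged by reordering the columns of $X$, and they may be chosen with knowledge of $\beta$.

These competitors include ridge, lasso and SLOPE with oracle tuning.

## 3. Proof of Theorem 1

By scaling, the true $\sigma$ is $1$. Let $y\in\mathbb R^d$ be the projection of $Y$ on the column space of $X$. In this section $Z=y-\theta\sim N(0,I_d)$, and $E$ is expectation under the truth. Let $f,q$ be the densities of $y$ under $\mu,\nu$, and put
$$\ell=\log\frac fq,\quad a=\nabla\log f,\quad b=\nabla\log q,\quad W_f=\frac{\Delta f}f,\quad W_q=\frac{\Delta q}q,\quad W=\|Z\|^2-d .$$
Differentiation under the integral and Jensen's inequality give
$$b=-E_\nu[Z\mid y],\qquad W_q=E_\nu[W\mid y],\qquad\|b\|^2\le d+W_q, \tag{1}$$
and likewise for $a$ and $W_f$. Thus $R=E\|a-b\|^2$.

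We integrate by parts, as in Stein's risk formula [13], so that every term contains $W$. The gain comes from $EW=0$ and $EW^2=2d$.

**Lemma 7.** For $L\in(0,\infty]$ put $\chi=\min(\ell,L)$. If $b,W_q\in L^1(f)$ and $a,W_f,\chi\in L^2(f)$, then
$$E\big[\mathbf 1_{\ell<L}\|a-b\|^2\big]=E[e^{\chi-\ell}W_q]-E[\chi W_f].$$

*Proof.* The locally Lipschitz field $F=e^\chi\nabla q-\chi\nabla f$ satisfies $\|F\|\le f(\|b\|+|\chi|\|a\|)$, so it is integrable. Almost everywhere,
$$\operatorname{div}F=f\big(e^{\chi-\ell}W_q-\chi W_f-\mathbf 1_{\ell<L}\|a-b\|^2\big).$$
Integrate against compactly supported cutoffs that increase to $1$ and whose gradients tend uniformly to $0$. The left side tends to $0$. On the right, use dominated convergence for the first two terms and monotone convergence for the third. ∎

We may assume $D<\infty$. By (1), for $0<\lambda<1/2$,
$$\log\int e^{\lambda W_q}q\le\log Ee^{\lambda W}\le\frac{d\lambda^2}{1-2\lambda}.$$
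Apply the entropy inequality $E[\lambda U]\le D+\log\int e^{\lambda U}q$ to $U=W_q$ and $U=(W_q)_+$, and optimize $\lambda$. This gives
$$EW_q\le2D+2\sqrt{dD},\qquad E(W_q)_+\le2(D+1)+2\sqrt{d(D+1)} . \tag{2}$$
Markov's inequality gives, for $u\ge0$,
$$P(\ell<-u)\le e^{-u},\qquad P(\ell>D_2+u)\le e^{-u}. \tag{3}$$
Hence $E\ell_-^2\le2$, $E\ell_+\le D+1$ and $\|\ell\|_{L^2(f)}\le D_2+2\sqrt2$. Together with (1) and (2), these bounds supply the integrability needed below.

**Part (b).** Lemma 7 with $L=\infty$ gives
$$R=EW_q-E[\ell W_f]\le2D+2\sqrt{dD}+\sqrt{2d}\,(D_2+2\sqrt2)\le5\sqrt d\,(1+D_2).$$

**Part (a).** Take $L=\sqrt d$. On $\{\ell\ge L\}$ use $\|a-b\|^2\le4d+2W_f+2W_q$. With Lemma 7 this gives
$$R\le3E(W_q)_++2E|W_f|+4d\,(D+1)/L-E[\chi W].$$
The first three terms are at most $C\sqrt d(1+D)$. For $u>0$,
$$-\chi W\le\ell_-|W|+u\ell_++L(W_--u)_+ .$$
The lower chi-square tail is $P(W<-x)\le e^{-x^2/4d}$. With $u=\sqrt{2d\log(ed)}$ we get $E(W_--u)_+\le C$. Hence $-E[\chi W]\le u(D+1)+C\sqrt d$, which proves (a).

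**Part (c).** Integrating $\operatorname{div}(fb)=f\,[W_q+b\cdot(a-b)]$ gives $E[b\cdot(b-a)]=EW_q$. By (2), it remains to prove $E[a\cdot(a-b)]\le2\sqrt{dD}$.

By Prékopa's theorem $f$ is log-concave. So $\mathcal H=-\nabla^2\log f=I-\operatorname{Cov}_\mu(\theta\mid y)$ satisfies $0\preceq\mathcal H\preceq I$. Since $EW_f=0$, we have $E\operatorname{tr}\mathcal H=E\|a\|^2\le d$.

For $\epsilon>0$ the map $y\mapsto y-\epsilon a(y)$ is injective. A change of variables and Jensen's inequality give
$$E\log\frac{q(y-\epsilon a)\det(I+\epsilon\mathcal H)}{f(y)}\le0 .$$
We have $\log\det(I+\epsilon\mathcal H)\ge(\epsilon-\epsilon^2/2)\operatorname{tr}\mathcal H$. Jensen's inequality under the posterior gives
$$\log q(y+v)\ge\log q(y)+v\cdot b-\tfrac12\|v\|^2 . \tag{4}$$
Combining these bounds yields $\epsilon E[a\cdot(a-b)]\le D+\epsilon^2d$. Optimizing $\epsilon$ proves (c).

**Part (d).** The sufficient statistic is $(y,s)$, where $ms$ is the residual sum of squares. In the statistician's model, $Z=(y-\theta)/\sigma\sim N(0,I_d)$ and $T=s/\sigma^2\sim\chi_m^2/m$.

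*Normalizing the prior.* Changing variables from $\sigma^2$ to $s$ writes the improper joint measure as $\mathrm{Law}(\theta/\sigma,Z,T)\otimes ds/s$. Multiply it by $h(s)=\frac12\min(s,1/s)$. The result is a probability measure $Q$ with the same posterior and the same law of $(Z,T)$. Its data density is
$$\bar q=h(s)\int q_\sigma\,d\sigma^2/\sigma^2,$$
where $q_\sigma$ is the data density given $\sigma$.

Let $\bar f_\sigma$ be the data density when $\theta$ has its true law and the noise level is $\sigma$, and put $\bar f=\bar f_1$. For $\sigma^2\in[1,1+1/n]$ we have $\bar f\le\sqrt e\,\bar f_\sigma$, and
$$\int\frac{\bar f_\sigma^2}{h\,q_\sigma}=e^{D_2(P_{\mu_{1/\sigma}}\|P_\nu)}\,E\frac1{h(\sigma^2T)}\le Ce^K .$$
Restrict the integral defining $\bar q$ to this interval and use convexity of $1/x$. This gives $\int\bar f^2/\bar q\le Cne^K\le e^{K'}$, with $K'=CK$.

*Moments under the posterior.* Let $\tilde P=(\bar f/\bar q)Q$. Under $\tilde P$ the data come from the truth and the parameters from the statistician's posterior. Hölder's inequality with exponent $K'$ gives $\tilde E|U|\le e\|U\|_{L^{K'}(Q)}$ for every $U$. Therefore $\|U\|_{L^5(\tilde P)}\le e\|U\|_{L^{5K'}(Q)}$. If $m\ge20K'$, standard chi-square moment bounds now give, in $L^5(\tilde P)$,
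$$\|W\|_5\le C(\sqrt{dK}+K),\quad\|T-1\|_5+\|s-1\|_5\le C\sqrt{K/m},\quad\|1/T\|_5+\|1/s\|_5\le C. \tag{5}$$

*Conclusion.* Write $\langle\cdot\rangle$ for posterior expectation. Define $\ell,b,W_q$ from $\bar f,\bar q$, differentiating in $y$ only. Then
$$b=-\langle Z/\sigma\rangle,\qquad W_q=\langle WT/s\rangle,\qquad\langle\theta\rangle-y-b=\langle(\sigma^{-1}-\sigma)Z\rangle .$$
Since $(\sigma^{-1}-\sigma)^2=(T-s)^2/(sT)$, Hölder's inequality and (5) give
$$E|W_q|\le C(\sqrt{dK}+K),\qquad E\|\langle\theta\rangle-y-b\|^2\le CK(d+K)/m .$$
Lemma 7 holds with $s$ as an additional integration variable, and (3) holds with $K'$ in place of $D_2$. So $E\|a-b\|^2\le C\sqrt d\,K$, which proves the first bound.

For log-concave $\mu$, repeat the proof of (c). The last term of (4) becomes $\frac12\|v\|^2\langle T/s\rangle$, and $E[\|a\|^2\langle T/s\rangle]\le Cd$ by (1) and (5). Hence $E\|a-b\|^2\le C(\sqrt{dK}+K)$. ∎

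## 4. Proofs of Theorems 2 and 4 and Corollary 6

Let $k_t$ be the density of $\beta_j+N(0,1)$ given $t_j=t$, and put $f_G=\int k_t\,dG(t)$. Write $P_G$ for the law of $Y$ when the $t_j$ are i.i.d. from $G$. The next lemma removes the design from the problem.

**Lemma 8.** Suppose $\|x_j\|\le1$. Let $I_1,\dots,I_N$ be disjoint sets such that each of them, and the complement of their union, has $H_0$-mass at least $\alpha$. Suppose that, pointwise,
$$f_G\le\sum_{i=1}^Nw_i\inf_{t\in I_i}k_t,\qquad w_i\ge0,\quad\sum_iw_i\le1+1/p .$$
Then the event $\mathcal E=\{H:f_G\le(1+2/p)f_H\}$ has prior probability at least $\alpha^{N+1}(2pN)^{-N}$, and $P_G\le e^2P_H$ on $\mathcal E$. Consequently
$$P_G\le e^2(2pN)^N\alpha^{-N-1}P_\nu .$$

*Proof.* The event $\mathcal E$ occurs if $H(I_i)\ge w_i/(1+2/p)$ for all $i$. These inequalities define a simplex of volume at least $(p+2)^{-N}/N!\ge(2pN)^{-N}$. The parameters $a_i$ of the Dirichlet law of these masses lie in $[\alpha,1]$ and sum to $1$. Its density is therefore at least $\prod_i1/\Gamma(a_i)\ge\alpha^{N+1}$.

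For the second claim, note that
$$x_j\beta_j+Z\overset{\rm law}=x_j(\beta_j+\zeta)+Z',$$
with independent $\zeta\sim N(0,1)$ and $Z'\sim N(0,I-x_jx_j^\top)$. Domination of measures is preserved by linear maps and convolution. So replacing the law $G$ of one $t_j$ by $H$ costs a factor of at most $1+2/p$, whatever the laws of the other coordinates. Do this $p$ times. Averaging over $H\in\mathcal E$ gives the last claim. ∎

**Proof of Theorem 2.** We first show that, for $G$ supported in $[-B,B]$,
$$P_G\le e^{CK(B)}P_\nu. \tag{6}$$
We may assume $B\ge1$. We use moment matching, as in Ghosal and van der Vaart [14], with extra components that dominate the error pointwise.

*Location prior.* Here $k_t(x)=\phi(x)e^{xt-t^2/2}$. By Carathéodory's theorem, some law $\tilde G$ on $[-B,B]$ with at most $r+1$ atoms has the same integrals of $t^ie^{-t^2/2}$ as $G$, for $0\le i<r$. Expanding $e^{xt}$ gives
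$$f_G(x)\le f_{\tilde G}(x)+2^{1-r}e^{2B|x|}\phi(x).$$
Divide $[-B,B]$ into cells of length $\delta$. Keep the cells containing atoms, with their $\tilde G$-masses as weights. On a cell, $k_t(x)$ varies by at most $\delta Be^{2B|x|}\phi(x)$.

The intervals $I_\pm=\pm[2B,3B]$ satisfy
$$\inf_{I_+}k_t(x)+\inf_{I_-}k_t(x)\ge e^{2B|x|-9B^2/2}\phi(x).$$
Give each the weight $(2^{1-r}+\delta B)e^{9B^2/2}$. This is at most $1/(2p)$ for suitable $r$ and $\log(1/\delta)$ of order $B^2+\log p$. Lemma 8 then applies with $N$ and $\log(1/\alpha)$ of that order, which proves (6).

*Scale prior.* Here $k_t=\phi_v$, the centered normal density with variance $v=1+t$. Choose $J=O(\log(2+B))$ with $1+B<2^J$. On the range $v\in[2^i,2^{i+1})$, where $i<J$, write
$$\phi_v(x)=(2\pi v)^{-1/2}e^{-u}e^{\lambda u},\qquad u=x^2/2^{i+1},\quad\lambda=1-2^i/v\in[0,\tfrac12].$$
Truncating $e^{\lambda u}$ after $r$ terms leaves a nonnegative remainder of at most $(2/3)^re^{3u/4}$. Its contribution to $\phi_v$ is at most $2(2/3)^r\phi_{2^{i+2}}$.

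On each range, match the mass and the integrals of $v^{-1/2}\lambda^l$, $l<r$, using $r+1$ atoms. Then $f_G$ is bounded by a combination of at most $J(r+2)$ centered normal densities. Their variances lie in $[1,2^{J+1}]$ and their total weight is at most $1+2(2/3)^r$.

Partition the variances into cells $[(1+\delta)^l,(1+\delta)^{l+1})$, $l\ge0$. If $v$ lies in one cell and $v'$ in the next, then $\phi_v\le(1+\delta)\phi_{v'}$. Move each weight to the next cell and multiply it by $1+\delta$. Take $\delta=1/(3p)$ and $r=O(\log p)$ with $2(2/3)^r\le\delta$. The total weight is then at most $1+1/p$. Each cell used, and the unused first cell, has $H_0$-mass at least $c\delta2^{-J/2}$. Lemma 8 gives (6).

*Conclusion.* Theorem 1(b) gives the bound on $R$. Both classes of true laws are closed under multiplying $\beta$ by $u\in[\frac12,1]$, so Theorem 1(d) gives the bound on $R^*$.

For arbitrary $G$, let $L$ be the least integer $l\ge0$ with $\max_j|t_j|\le2^l$. Given $L\le l$, the $t_j$ are i.i.d. and bounded by $2^l$. Thus (6) implies
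$$P(L=l)\,\mathrm{Law}(Y\mid L=l)\le e^{CK(2^l)}P_\nu .$$
By convexity, $D$ is at most $C\,EK(2^L)$ plus the entropy of $L$. That entropy is at most $1+EL$. Apply Theorem 1(a). ∎

**Proof of Theorem 4.** Given $(z,g)$, the projected observation is $N(0,\Sigma_g)$ with $\Sigma_g=I_d+\sum_ig_i\Pi_i$, where $\Pi_i$ projects on the span of block $i$. Suppose
$$g_i\le g_i'\le g_i+(1+g_i)/(kd)\quad\text{for all }i.$$
Then $\Sigma_g\preceq\Sigma_{g'}\preceq(1+1/d)\Sigma_g$, so $N(0,\Sigma_g)\le\sqrt e\,N(0,\Sigma_{g'})$. These $g'$ have prior mass at least $\prod_i[4kd\sqrt{1+g_i}]^{-1}$.

The pair $(k,z)$ has prior probability
$$2^{-k}\binom{p+k}k^{-1}M(z)^{-1}\ge(2p+2)^{-k}M(z)^{-1}.$$
Hence $P_\mu\le e^{CK_z}P_\nu$ in case (a), where $\mu$ is Gaussian. In case (b), use $\prod_jw_{z_j}\le1/M(z)$ and sum over $z$ to get $P_\mu\le e^{CK}P_\nu$. Both bounds persist when the $g_i$ decrease. Apply Theorem 1(b)–(d). ∎

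**Proof of Corollary 6.** Let $\mu$ be the law of a uniformly random permutation $\beta^\pi$ of $\beta$. By exchangeability, the risk of any estimator in the class, including $\hat\theta_\nu$, equals its Bayes risk under $\mu$ averaged over $X$. So it suffices to bound $R$ for this $\mu$ and each fixed $X$.

Let $G$ be the empirical law of the entries of $\beta$. Han and Niles-Weed [15] prove that the $\chi^2$ divergence of $\mathrm{Law}(\beta^\pi+N(0,I_p))$ from $(G*\phi)^{\otimes p}$ is bounded by a constant depending only on $B$. Multiply by $X$ and add $N(0,I-XX^\top)$ noise. Data processing gives $D_2(P_\mu\|P_G)\le C_B$. By (6), $D_2(P_\mu\|P_\nu)\le C_B\log^2p$. Apply Theorem 1(b). ∎

## 5. Proof of Theorem 3

We construct two priors that go from indistinguishable to distinguishable within a narrow window of signal-to-noise ratios. This forces a large regret somewhere in the window. The construction draws on sparse superposition codes [16] and the all-or-nothing phenomenon [17].

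Put
$$A=2\cdot10^5,\qquad p=n^A,\qquad\kappa=\lfloor n/\log p\rfloor,\qquad\omega=\log n/\sqrt n .$$
Let $X$ have i.i.d. $N(0,1/\kappa)$ entries, and let $\xi$ be a uniform sign. Given $\xi$, let $\gamma_j\in\{0,\pm1\}$ be i.i.d. with
$$P(\gamma_j=\pm1)=\frac\kappa{2p}\big(1\pm\xi\kappa^{-1/2}\big).$$
Observe $X$ and $Y_t=\sqrt t\,X\gamma+Z$. Put $N_k=2^k\binom pk$, and define $t_0$ by $\frac n2\log(1+t_0)=\log N_\kappa$. Then $t_0\to e^{2-2/A}-1\in(6,7)$.

### Step 1: the likelihood ratio

Take $t=t_0\pm\omega$ and write $Y=Y_t$. Let $S$ be the support of $\gamma$. Its size $k$ is independent of $\xi$, and $|k-\kappa|\le\sqrt\kappa(\log n)^{1/4}$ with probability tending to one. Condition on $\xi$ and on such a $k$. All estimates are uniform in these values.

The conditional law of $\gamma$ is
$$\pi(\gamma)=N_k^{-1}\prod_{j\in S}(1+\xi\gamma_j\kappa^{-1/2})=N_k^{-1}e^{O(\sqrt\kappa)} .$$
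Put $v=tk/\kappa\in[6,7]$. In this section $\phi_w$ is the $N(0,wI_n)$ density. Let $P_0$ be the law under which $Y\sim\phi_{1+v}$ is independent of $X$. The density of $(X,Y)$ relative to $P_0$ is
$$\Lambda=\sum_{\gamma'}\pi(\gamma')\,\phi_1(Y-\sqrt tX\gamma')/\phi_{1+v}(Y).$$

Let $\mathcal F$ be generated by $(\gamma,X_S,Z)$. For $\tau\in\{0,\pm1\}^S$, let $j$ be its number of nonzero entries, $h=k-j$, and $r$ its number of entries opposite to those of $\gamma$. Put $w=1+vh/k$. Integrating out the columns outside $S$ gives
$$E[\Lambda\mid\mathcal F]=\sum_\tau T_\tau,\qquad T_\tau=\pi(\gamma'_S=\tau)\,\frac{\phi_w(Y-\sqrt tX_S\tau)}{\phi_{1+v}(Y)} .$$
Clearly $T_0\le1$. Write $T_*$ for the term $\tau=\gamma_S$. Both $|\log N_k-\log N_\kappa|$ and $n|v-t|$ are $O(\sqrt n(\log n)^{3/4})$. Therefore
$$\log T_*=-\log N_k+\tfrac n2\log(1+v)+O_P(\sqrt n)=\tfrac n2\log\frac{1+t}{1+t_0}+o_P(n\omega). \tag{7}$$
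We claim that
$$\sum_{\tau\ne0,\gamma_S}T_\tau=o_P(1)\,(1+T_*). \tag{8}$$

### Step 2: proof of (8)

Condition also on $\gamma$, and take $\lambda=10^{-3}$. For a centered Gaussian pair $(U,V)$ with $\operatorname{Var}U=1$, a $2\times2$ determinant gives
$$Ee^{\lambda(U^2-V^2)/2}=\big[1+\lambda(\operatorname{Var}V-1)-\lambda^2\operatorname{Var}(V\mid U)\big]^{-1/2}. \tag{9}$$
We apply this to the $n$ independent coordinates, with $V$ a coordinate of $(Y-\sqrt tX_S\tau)/\sqrt w$. Thus $\operatorname{Var}V=1+4vr/(kw)$.

The function $F(\alpha)=\frac n2\log(1+\alpha v)$ has $F''\le-n/8$ on $[0,1]$. Hence
$$F(h/k)\ge\frac hkF(1)+\frac{nhj}{16k^2}. \tag{10}$$
Also $n/k=(1+o(1))\log p$, while both $F(1)/k$ and $\log(p/k)$ equal $(1-1/A+o(1))\log p$.

*Case $1\le j\le k/2$.* We have $\pi(\gamma'_S=\tau)\le(k/p)^j$. By (10),
$$\pi(\gamma'_S=\tau)\,e^{F(1)-F(h/k)}\le p^{-j(1/32-o(1))}.$$
Let $U$ be a coordinate of $Y/\sqrt{1+v}$. Then $\operatorname{Var}(V\mid U)\le7j/k$, and (9) yields
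$$ET_\tau^\lambda\le p^{-\lambda j(1/32-7\lambda-o(1))}\le p^{-\lambda j/100}=n^{-2j}.$$
There are at most $(2k)^j\le n^j$ such $\tau$ for each $j$.

*Case $j>k/2$, $\tau\ne\gamma_S$.* Counting gives $\pi(\gamma'_S=\tau)/\pi(\gamma)\le(2p)^h2^{h+r}$. By (10),
$$\frac{\pi(\gamma'_S=\tau)}{\pi(\gamma)}\,e^{-F(h/k)}\le2^rp^{-h(1/32-1/A-o(1))}.$$
Let $U$ be a coordinate of $Z$, so that $\operatorname{Var}(V\mid U)=v(h+4r)/(kw)$. The bracket in (9) is $1+x-x'$, where
$$x=\frac{4\lambda(1-\lambda)vr}{kw}\in\Big[\frac{\lambda r}k,1\Big],\qquad x'=\frac{\lambda^2vh}{kw}\le\frac{7\lambda^2h}k .$$
Since $1+x-x'\ge e^{x/2-2x'}$,
$$E(T_\tau/T_*)^\lambda\le p^{-\lambda h(1/32-1/A-7\lambda-o(1))-\lambda r(1/4-o(1))}\le n^{-2(h+r)} .$$
There are at most $n^{h+r}$ such $\tau$ for each $(h,r)\ne(0,0)$.

In both cases the moments sum to $o(1)$. Subadditivity of $x\mapsto x^\lambda$ and Markov's inequality prove (8).

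### Step 3: the information about $\xi$ jumps

At $t=t_0-\omega$, (7) and (8) give $E[\Lambda\mid\mathcal F]\le1+o_P(1)$. By Jensen's inequality, the Hellinger affinity $E\Lambda^{-1/2}$ with $P_0$ tends to $1$. Neither $P_0$ nor the law of $k$ depends on $\xi$. So, unconditionally,
$$I(\xi;Y_{t_0-\omega}\mid X)\to0. \tag{11}$$

At $t=t_0+\omega$, (7) and (8) give $T_*/\Lambda\to1$ in probability. This ratio is the posterior probability of the true $\gamma$, given $\xi$ and $k$. List the posterior modes for both values of $\xi$ and all $k$ in the allowed range. The list has at most $n$ members and contains $\gamma$ with probability tending to one.

Observing $Y_{t_0+2\omega}$ is equivalent, by sufficiency, to observing $Y_{t_0+\omega}$ and $Y'=\sqrt\omega X\gamma+Z'$ with fresh noise $Z'$. Let $\hat\gamma$ be the member of the list that best fits $Y'$. A Gaussian tail bound and a union bound give $\omega\|X(\hat\gamma-\gamma)\|^2\le16\log n$ with probability tending to one.

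There are at most $e^{3n}$ vectors $\gamma'\in\{0,\pm1\}^p$ with at most $2\kappa$ nonzero entries, and $P(\chi_n^2\le cn)\le(ec)^{n/2}$. So for small $c$, with probability tending to one, all of them satisfy $\|X(\gamma'-\gamma)\|^2\ge c(n/\kappa)\|\gamma'-\gamma\|^2$. Hence
$$\|\hat\gamma-\gamma\|_1\le\|\hat\gamma-\gamma\|^2=O_P(1/\omega)=o_P(\sqrt\kappa).$$
Given $\xi$, the sum $\kappa^{-1/2}\sum_j\gamma_j$ converges in law to $N(\xi,1)$. Thus the sign of $\sum_j\hat\gamma_j$ equals $\xi$ with limiting probability $\Phi(1)>1/2$, and
$$I(\xi;Y_{t_0+2\omega}\mid X)\ge c. \tag{12}$$

### Step 4: from information to regret

The I-MMSE formula [18] states that $\frac d{dt}I(V;\sqrt tV+Z)=\frac12\operatorname{mmse}(V\mid\sqrt tV+Z)$ for square-integrable $V$. Apply it to $V=X\gamma$, with and without conditioning on $\xi$, and subtract:
$$\frac d{dt}I(\xi;Y_t\mid X)=\tfrac12\big[\operatorname{mmse}(X\gamma\mid X,Y_t)-\operatorname{mmse}(X\gamma\mid X,Y_t,\xi)\big].$$
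By (11) and (12), the bracket is at least $c/\omega$ for some $t\in[6,7]$.

For fixed $X$, the corresponding difference for $\theta=\sqrt tX\gamma$ is the smallest possible regret averaged over $\xi$, and it is at most $n$. All columns satisfy $\|x_j\|^2\le2n/\kappa$ except with probability $pe^{-cn}$. So some fixed $X$ with this property has average regret at least $c/\omega$. Rescale it to $X\sqrt{\kappa/(2n)}$ and put $\beta=\sqrt{2tn/\kappa}\,\gamma$. Then $|\beta_j|\le C\sqrt{\log n}$, as required. ∎

## 6. Proof of Theorem 5

In this section constants may depend on $B$ and $\psi$. We pass from fitted values to coefficients by deconvolving along one column at a time.

**Lemma 9.** For all $M,\eta>0$ there is $\epsilon>0$ with the following property. Let $s\in[0,1]$ and $G\in\mathcal G$, and let $F$ be a law with second moment at most $M$. Let $J$ be a mixture of product laws $H\otimes F_H$, where each $H$ is supported in $[-4B,4B]$ and has $\rho(H,G)\le3\epsilon$.

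Let $f$ and $q$ be the densities of $U=st+v+N(0,1)$ when $(t,v)\sim G\otimes F$ and $(t,v)\sim J$ respectively. If $\int f\,[(\log f/q)']^2\le\epsilon$, then
$$\big|E_J[\psi(t)\mid U=u]-E_{G\otimes F}[\psi(t)\mid U=u]\big|\le\eta\qquad\text{for all }|u|\le M .$$

*Proof.* Otherwise take counterexamples indexed by $l$, with $\epsilon_l\to0$. Pass to a subsequence on which $s_l,u_l,G_l,F_l$ converge to $s,u,G,F$. Then $f_l\to f>0$ locally uniformly. By the integral condition, the oscillation of $\log(f_l/q_l)$ on each bounded interval tends to zero. Multiply $J_l$ by a constant so that $q_l\to f$ locally uniformly. This does not change posterior expectations.

The measures $J_l$ are now locally bounded, so a subsequence has a vague limit. Testing against products of continuous functions shows that the limit is $G\otimes F'$ for some Radon measure $F'$, because all the $H$ converge to $G$.

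Boundedness of $q_l(x\pm1)$ makes the measures $\phi(x-s_lt-v)J_l(dt,dv)$ tight, locally uniformly in $x$. Their integrals of $1$ and of $\psi(t)$ therefore converge. In particular,
$$F'*G_s*\phi=F*G_s*\phi,$$
where $G_s$ is the law of $st$. So $F'$ is a probability measure. The characteristic function of $G_s$ is analytic and has isolated zeros, hence $F'=F$. The two posterior expectations at $u_l$ then have the same limit, a contradiction. ∎

**Part (a).** Fix $\eta\in(0,1)$, put $M=\eta^{-3}$, and take $\epsilon$ from Lemma 9. Decrease $\epsilon$ so that $\rho(H,G)\le3\epsilon$ implies $|\int\psi\,d(H-G)|\le\eta$ for laws on $[-4B,4B]$.

Choose a finite $\epsilon/2$-net $\{G_i\}$ of $\mathcal G$. Let $\nu_i$ be the location prior with $H_0$ uniform on $[-4B,4B]$, conditioned on $\rho(H,G_i)\le2\epsilon$. Our estimator is $E_{\nu_i}[\psi(\beta_j)\mid Y]$, where $G_i$ is the net point closest to a consistent estimate $\hat G$.

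Call $i$ *admissible* if $\rho(G_i,G)\le\epsilon$. The selected index is admissible with probability tending to one. The proof of (6) works for the uniform base measure, and $\rho(H,G)\le2/p$ on the event $\mathcal E$ of Lemma 8. So for large $p$, every admissible $i$ satisfies
$$P_G\le e^{C\log^2p}P_{\nu_i},\qquad E\|\nabla\ell_i\|^2\le C\sqrt p\log^2p, \tag{13}$$
where $\ell_i=\log(dP_G/dP_{\nu_i})$. The second bound is Theorem 1(b). Write $s_j=\|x_j\|$.

*Columns with $s_j\ge\eta$.* Put $e_j=x_j/s_j$, and let $Y^\perp$ be the component of $Y$ orthogonal to $e_j$. Then
$$U_j=e_j\cdot Y=s_j\beta_j+V_j+e_j\cdot Z,\qquad V_j=e_j\cdot X_{-j}\beta_{-j}.$$
The vector $Y^\perp$ involves neither $\beta_j$ nor $e_j\cdot Z$. Given $Y^\perp$, the laws of $(\beta_j,V_j)$ under $G$ and under $\nu_i$ therefore have the forms in Lemma 9. The integral in that lemma is $E[(e_j\cdot\nabla\ell_i)^2\mid Y^\perp]$.

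Since $\|X\|_{\rm op}\le1$, sums over these columns satisfy
$$\sum_jE(U_j^2+V_j^2)\le Cp/\eta^2,\qquad\sum_jE(e_j\cdot\nabla\ell_i)^2\le\eta^{-2}E\|\nabla\ell_i\|^2=o(p).$$
Use Markov's inequality and a union bound over the finite net. Apart from an expected number $(C\eta+o(1))p$ of these columns, Lemma 9 applies at $u=U_j$ for all admissible $i$ at once. The estimator is then within $\eta$ of the oracle.

*Columns with $s_j<\eta$.* Given $(H,\beta_{-j},Y)$, the law of $\beta_j$ is $H$ tilted by $\exp\{t(x_j\cdot Z+s_j^2\beta_j)-s_j^2t^2/2\}$, where $Z=Y-X\beta$. Its total variation distance from $H$ is therefore at most
$$C(|x_j\cdot Z|+s_j^2). \tag{14}$$
Let $\Gamma=p^{-1}\sum_{s_j<\eta}|x_j\cdot Z|$. It has mean at most $\eta$ and is $p^{-1/2}$-Lipschitz in $Z$. Gaussian concentration and (13) give
$$E_GE_{\nu_i}[(\Gamma-2\eta)_+\mid Y]\le e^{C\log^2p}\int_\eta^\infty e^{-px^2/2}dx\to0$$
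for every admissible $i$. So both the estimator and the oracle differ from $\int\psi\,dG$ by at most $(C\eta+o(1))p$, in expected total absolute error over these columns.

All quantities are bounded, so the total expected squared difference from the oracle is at most $(C\eta+o(1))p$, uniformly in $G$. Letting $\eta\to0$ slowly proves (a).

**Part (b).** Suppose $\hat\beta$ has sublinear regret. For some fixed $\eta>0$, the set $S=\{j:s_j^2\ge\eta\}$ has at least $\eta p$ elements. Constants below may depend on $\eta$. For $j\in S$, the statistic $\tilde U_j=x_j\cdot Y/s_j^2$ is $\beta_j$ plus an independent variable. Define
$$\Phi_l(u)=\frac1{|S|}\sum_{j\in S}\beta_j^l\,e^{\mathrm iu\tilde U_j}\quad(l=0,1),\qquad\Psi_G(u)=\frac{\int te^{\mathrm iut}dG(t)}{\int e^{\mathrm iut}dG(t)} .$$
The average of $E\tilde U_j^2$ is bounded. So on a fixed interval $|u|\le u_0$, the function $\Psi_G$ is defined and $|E\Phi_0(u)|\ge1/2$. Independence gives $E\Phi_1=\Psi_G\,E\Phi_0$.

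As a function of $(\beta,Z)$, $|S|\Phi_l$ has squared gradient norm at most $Cp$. Its second derivative in any single $\beta_k$ is at most $C(1+\sum_j(x_j\cdot x_k)^2)\le C$ in modulus. The Efron–Stein inequality with Taylor's formula, and the Gaussian Poincaré inequality, give $\operatorname{Var}\Phi_l=O(1/p)$.

The variance of $E[\Phi_1\mid Y]$ is no larger. Replacing $E_G[\beta_j\mid Y]$ by $\hat\beta_j$ changes it by $o_P(1)$. Hence
$$\frac{\sum_{j\in S}\hat\beta_je^{\mathrm iu\tilde U_j}}{\sum_{j\in S}e^{\mathrm iu\tilde U_j}}\to\Psi_G(u)$$
in probability, uniformly in $G$.

The function $\Psi_G$ is a multiple of the logarithmic derivative of an analytic characteristic function. So its values at rational $|u|\le u_0$ determine $G$. They depend continuously on $G$, and $\mathcal G$ is compact, so the inverse map is uniformly continuous. Thus $G$ is estimable. The other implication is (a).

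**Part (c).** Let $m_G$ be the mean of $G$. By (14) with $H=G$,
$$E\|E_G[\beta\mid Y]-m_G\mathbf1\|^2\le C\sum_js_j=o(p).$$
So sublinear regret is equivalent to uniformly consistent estimation of $m_G$ in mean square. The unbiased estimator $(X\mathbf1)\cdot Y/\|X\mathbf1\|^2$ has variance at most $(B^2+1)/\|X\mathbf1\|^2$. Conversely, if $\|X\mathbf1\|$ is bounded along a subsequence, the point masses at $0$ and $B$ cannot be consistently distinguished. ∎

## 7. Scope

The results concern exact posteriors and make no claim about efficient computation. They address the estimation problem raised in [1], and do not treat its paradox for Bayes factors. Theorem 3 uses $p$ polynomially larger than $n$. Whether regret of order $\sqrt n$ is unavoidable already for $p\asymp n$ is left open.
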